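\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, amsfonts}
\usepackage{a4wide}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\R{\mathbb{R}}
\def\sfe{\mathbb{S}^{n-1}}
\def\K{\mathcal{K}}
\def\F{\mathcal{F}}
\def\Sa{\mathrm{S}_{n-1}}

\begin{document}

\title[A short proof of a characterization of mixed volumes]{A short proof of the Brunn--Minkowski\\ characterization of first mixed volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52A39; secondary: 52A20, 52A40, 52B45}
\keywords{Convex body, area measure, mixed volume, Brunn--Minkowski inequality, valuation, polytope}

\begin{abstract}
Let $n\ge3$, and let $\F(K)$ be the integral of a fixed continuous function $f$ against the area measure of a convex body $K\subset\R^n$. Colesanti, Hug and Saor\'{\i}n G\'omez proved that $\F$ is quasi-concave with respect to Minkowski addition exactly when $f$ is a support function. We give a short and elementary proof that quasi-concavity forces $f$ to be a support function. It treats all dimensions at once and consists in evaluating $\F$ on three truncations of a parallelepiped.
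\end{abstract}

\maketitle

\section{Introduction}

Let $\K^n$ be the set of {\it convex bodies} in $\R^n$, that is, of non-empty compact convex sets, and let $\Sa(K,\cdot)$ be the {\it area measure} of $K\in\K^n$. Each continuous function $f$ on the unit sphere $\sfe$ gives rise to a functional
\begin{equation}\label{defF}
\F(K)=\int_{\sfe}f(u)\,\Sa(K,du)\,,\qquad K\in\K^n.
\end{equation}
By a theorem of McMullen \cite{McMullen80}, the functionals obtained in this way are precisely the continuous, translation invariant valuations on $\K^n$ that are homogeneous of degree $n-1$.

The basic example is the {\it mixed volume} $\F(K)=nV(K[n-1],L)$, which corresponds to the support function $f=h_L$ of a body $L\in\K^n$. Here $\F\ge0$, and the general Brunn--Minkowski theorem \cite[Theorem 6.4.3]{Schneider} states that
\begin{equation}\label{BM}
\F((1-t)K_0+tK_1)^{1/(n-1)}\ge(1-t)\F(K_0)^{1/(n-1)}+t\F(K_1)^{1/(n-1)}
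\end{equation}
for $K_0,K_1\in\K^n$ and $t\in[0,1]$. In particular, $\F$ is {\it quasi-concave}:
\begin{equation}\label{QC}
\F((1-t)K_0+tK_1)\ge\min\{\F(K_0),\F(K_1)\}\,,\qquad K_0,K_1\in\K^n,\ t\in[0,1].
\end{equation}
Unlike \eqref{BM}, this condition is meaningful for functionals of arbitrary sign. For $n=2$ it says nothing about $f$, because $\F$ is then Minkowski linear. For all larger $n$, Colesanti, Hug and Saor\'{\i}n G\'omez \cite{CHS14} showed that it singles out the mixed volumes.

\begin{theorem}[\cite{CHS14}]\label{main}
Suppose that $n\ge3$, and let $\F$ be given by \eqref{defF} with $f\in C(\sfe)$. Then \eqref{QC} holds if and only if $f=h_L$ for some $L\in\K^n$.
\end{theorem}

Combined with McMullen's representation, this takes the following form.

\begin{theorem}[\cite{CHS14}]\label{mainval}
For $n\ge3$, the continuous, translation invariant valuations on $\K^n$ that are homogeneous of degree $n-1$ and quasi-concave are exactly the maps $K\mapsto V(K[n-1],L)$ with $L\in\K^n$.
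\end{theorem}

The `if' part of Theorem \ref{main} is the classical inequality \eqref{BM}, which we quote, as is done in \cite{CHS14}. The purpose of this note is to give a simple proof of the `only if' part.

The original proof is an induction on $n$. In dimension three it turns the second variation of $\F$ into a Poincar\'e type inequality by means of a lemma of Cheng and Yau, and then tests this inequality on rapidly oscillating functions. It also requires mollification, a study of spherical cones, and a distinction of cases according to the sign of $\F$. The variational approach was extended to area measures of lower order in \cite{CHS17}. For order $n-1$, the argument given there assumes that $\F\ge0$ and that $f$ is even or has additional regularity. Sufficient conditions for Brunn--Minkowski type inequalities in lower orders were recently found by Brauner and Ortega-Moreno \cite{BO}. We know of no earlier proof of the full Theorem \ref{main} other than the one in \cite{CHS14}.

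Our argument uses none of these tools. Extend $f$ to $\R^n$ by positive homogeneity. Cutting off a corner of a parallelepiped to depth $r$ changes $\F$ by $r^{n-1}$ times a quantity that measures the failure of subadditivity of $f$. If $f$ is not subadditive, there is a parallelepiped with two adjacent corners at which this gain is positive and almost the same. Cut off the first corner to obtain $K_0$, and the second to obtain $K_1$. In $\frac12K_0+\frac12K_1$ both corners are cut off to half the depth, so the gain is multiplied by roughly $2\cdot2^{1-n}$. This factor is less than $1$ for $n\ge3$, which contradicts \eqref{QC}.

The individual ingredients are well known. Expressing convexity of an integrand by comparing one facet of a simplex with the others is a classical idea from Busemann's theory of area in normed spaces (see \cite{BS} for this circle of ideas). McMullen \cite{McMullen90} proved the analogue of Theorem \ref{main} with monotonicity in place of \eqref{QC}. Minkowski linear families of polytopes with fixed facet normals go back to Minkowski and Aleksandrov (see \cite[\S\S2.4, 5.1]{Schneider}). The use of two separate perturbations has a precedent in \cite[\S3.2]{CHS14}, where a test function is paired with an antipodal copy in order to cancel the first variation. What appears to be new is that two adjacent truncations lead directly from \eqref{QC} to subadditivity.

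Section \ref{sprel} recalls the standard facts that we need. The truncations are described in Section \ref{strunc}, and the proof is completed in Section \ref{sproof}.

\section{Preliminaries}\label{sprel}

The scalar product of $\R^n$ is written $(\cdot,\cdot)$. Background on convex bodies can be found in \cite{Schneider}.

\subsection{Support functions}
From now on, $f\in C(\sfe)$ is extended to $\R^n$ by $f(\lambda u)=\lambda f(u)$ for $\lambda\ge0$ and $u\in\sfe$. The extension is continuous on all of $\R^n$, and $f(0)=0$. By \cite[Theorem 1.7.1]{Schneider}, $f$ is the support function of a convex body if and only if
\begin{equation}\label{subadd}
f(a+b)\le f(a)+f(b)\,,\qquad a,b\in\R^n.
\end{equation}

\subsection{Polytopes}
Let $P$ be an $n$-dimensional polytope. The {\it area vector} of a facet of $P$ is its outer unit normal multiplied by its $(n-1)$-dimensional volume. The measure $\Sa(P,\cdot)$ is concentrated on the outer unit normals of the facets, and its masses are the volumes of these facets. Hence, if $a_1,\dots,a_m$ are the area vectors of $P$, then
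\begin{equation}\label{Fpoly}
\F(P)=f(a_1)+\dots+f(a_m)\,.
\end{equation}
We also need Minkowski's relation
\begin{equation}\label{closing}
a_1+\dots+a_m=0\,,
\end{equation}
which is the divergence theorem for constant vector fields on $P$.

\section{Truncated parallelepipeds}\label{strunc}

Fix a basis $v_1,\dots,v_n$ of $\R^n$. Throughout this section we use the linear coordinates
$$
x_i=-(x,v_i)\,,\qquad i=1,\dots,n,
$$
and we let $b_i$ be the point whose $i$th coordinate is $1$ and whose other coordinates are $0$. The parallelepiped
$$
Q=\{x\in\R^n: 0\le x_i\le1\text{ for } i=1,\dots,n\}
$$
has outer normal $v_i$ on the facet $x_i=0$ and outer normal $-v_i$ on the facet $x_i=1$. Consider the affine functions
$$
\ell_+(x)=x_1+\dots+x_{n-1}+x_n\,,\qquad \ell_-(x)=x_1+\dots+x_{n-1}+(1-x_n)\,.
$$
On $Q$ they are non-negative and vanish only at the vertices $0$ and $b_n$, respectively. Moreover, $\ell_++\ell_-\ge1$ on $Q$. For $r,s\ge0$ with $r+s<1$, put
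$$
P(r,s)=\{x\in Q:\ell_+(x)\ge r,\ \ell_-(x)\ge s\}\,.
$$
Thus $P(r,s)$ arises from $Q$ by cutting off the two disjoint corners
$$
T_+(r)=\{x\in Q:\ell_+(x)\le r\}\,,\qquad T_-(s)=\{x\in Q:\ell_-(x)\le s\}\,,
$$
where a parameter equal to $0$ means that the corresponding cut is not made.

\begin{lemma}\label{midpoint}
We have $\ \frac12P(\frac12,0)+\frac12P(0,\frac12)=P(\frac14,\frac14)$.
\end{lemma}

\begin{proof}
Averaging the defining inequalities gives the inclusion $\subseteq$. As the left side is convex, it remains to show that it contains every vertex $x$ of $P(\frac14,\frac14)$. The hyperplanes $\ell_+=\frac14$ and $\ell_-=\frac14$ do not meet in $Q$, so $x$ is either a vertex of $Q$ or a point where one of them crosses an edge of $Q$.

If $x$ is a vertex of $Q$, then $x\ne0,b_n$. Hence $\ell_\pm(x)\ge1$, and $x$ lies in both $P(\frac12,0)$ and $P(0,\frac12)$. If $x$ is on an edge of $Q$ and $\ell_+(x)=\frac14$, then $x=\frac14b_i$ for some $i$. This is the midpoint of $\frac12b_i\in P(\frac12,0)$ and $0\in P(0,\frac12)$. The case $\ell_-(x)=\frac14$ follows by the affine symmetry $x_n\mapsto1-x_n$ of $Q$, which interchanges $\ell_+$ and $\ell_-$.
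\end{proof}

The effect of the two cuts on $\F$ is expressed by the numbers
\begin{equation}\label{defD}
D_\pm=f(v_1+\dots+v_{n-1}\pm v_n)-f(v_1)-\dots-f(v_{n-1})-f(\pm v_n)\,.
\end{equation}

\begin{lemma}\label{value}
There is a constant $c>0$, depending only on the basis, such that
$$
\F(P(r,s))=\F(Q)+c\,\bigl(r^{n-1}D_++s^{n-1}D_-\bigr)
$$
whenever $r,s\ge0$ and $r+s<1$.
\end{lemma}

\begin{proof}
For $0<r<1$, the set $T_+(r)$ is the simplex with vertices $0,rb_1,\dots,rb_n$. Its area vectors are positive multiples of
$$
v_1,\ \dots,\ v_n,\ -(v_1+\dots+v_n)\,.
$$
By \eqref{closing} and the linear independence of the $v_i$, the $n+1$ factors are equal. By scaling, their common value is $cr^{n-1}$, with $c>0$ independent of $r$.

Cutting off $T_+(r)$ therefore shortens the area vector of the facet $x_i=0$ by $cr^{n-1}v_i$, for each $i$, and creates one new facet, with area vector $cr^{n-1}(v_1+\dots+v_n)$. By \eqref{Fpoly} and the positive homogeneity of $f$, this changes $\F$ by $cr^{n-1}D_+$.

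The same reasoning applies to $T_-(s)$, with $-v_n$ in place of $v_n$ and the facet $x_n=1$ in place of $x_n=0$. It gives the change $cs^{n-1}D_-$. The constant is the same, because the facet of $T_-(s)$ in $x_n=1$ is a translate of the facet of $T_+(s)$ in $x_n=0$. Since the two corners are disjoint, the two changes add up.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sproof}

If $f=h_L$, then \eqref{BM} holds, and \eqref{QC} follows.

Conversely, assume \eqref{QC}. For any basis $v_1,\dots,v_n$, Lemma \ref{midpoint} gives
$$
\F\bigl(P(\tfrac14,\tfrac14)\bigr)\ge\min\bigl\{\F\bigl(P(\tfrac12,0)\bigr),\F\bigl(P(0,\tfrac12)\bigr)\bigr\}\,.
$$
We insert the values from Lemma \ref{value}, subtract $\F(Q)$ and divide by $4^{1-n}c$. The result is
\begin{equation}\label{key}
D_++D_-\ge2^{n-1}\min\{D_+,D_-\}\,.
\end{equation}
By \eqref{defD}, both sides are continuous functions of $(v_1,\dots,v_n)\in(\R^n)^n$. Since bases are dense in $(\R^n)^n$, inequality \eqref{key} holds for arbitrary vectors $v_1,\dots,v_n$.

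Given $a,b\in\R^n$, choose $v_1=a$, $v_2=b$ and $v_3=\dots=v_n=0$. As $n\ge3$, we have $v_n=0$, so that
$$
D_+=D_-=d:=f(a+b)-f(a)-f(b)\,.
$$
Now \eqref{key} reads $2d\ge2^{n-1}d$, and $2^{n-1}>2$ yields $d\le0$. This is \eqref{subadd}, so $f$ is a support function. \qed

\begin{proof}[Proof of Theorem \ref{mainval}]
By \cite{McMullen80}, a valuation with the listed properties has the form \eqref{defF} with $f\in C(\sfe)$. Theorem \ref{main} gives $f=h_M$ for some $M\in\K^n$, so the valuation equals $V(K[n-1],L)$ with $L=nM$. Conversely, $K\mapsto V(K[n-1],L)$ is the functional \eqref{defF} with $f=h_{L/n}$, and hence has all the listed properties.
\end{proof}

\begin{remark}
The proof uses \eqref{QC} only for $t=\frac12$, and only for pairs $K_0,K_1$ obtained from one parallelepiped by cutting off one vertex each. This much weaker condition thus already implies \eqref{BM} for all convex bodies.
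\end{remark}

\begin{remark}
A single cut recovers McMullen's theorem \cite{McMullen90} that $f$ is a support function whenever $\F$ is increasing under inclusion. Indeed, $P(\frac12,0)\subset Q$ then gives $D_+\le0$ for every basis, and \eqref{subadd} follows by continuity as above.
\end{remark}

\end{document}
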